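# Optimal Query Bounds and Faster Algorithms for Approximate Equilibria in Anonymous Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Turchetta gave a randomized algorithm that finds an $O(n^{-1/4})$-Nash equilibrium of an $n$-player two-strategy anonymous game in $\tilde O(n^{3/2})$ time and payoff queries. We reach error $O(n^{-1/2})$ within the same bounds, deterministically. More generally, we find an $\varepsilon$-equilibrium in time $\tilde O(n/\varepsilon)$ whenever $\varepsilon\ge Cn^{-1/2}$, and we prove that this is optimal up to logarithmic factors. We also determine the query complexity at every accuracy: it is
$$\tilde\Theta\big(n\cdot\min\{1/\varepsilon,\ \sqrt{n\log(1/\varepsilon)},\ n\}\big),$$
for deterministic or randomized algorithms, and for ordinary or well-supported equilibria. Error $n^{-1+\delta}$ is attainable in polynomial time with $\tilde O(n^{3/2})$ queries. For any fixed number $k$ of strategies, $\tilde O(n^{k-1/2})$ queries suffice at every inverse-polynomial accuracy.

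## 1. Introduction

### 1.1 The model

In a two-strategy anonymous game, player $i\in[n]$ receives $u^i_j(x)\in[0,1]$ for playing $j\in\{1,2\}$ when $x$ other players play 1. A *query* returns one of these $2n^2$ payoffs. *Column* $x$ consists of all payoffs with argument $x$. Our algorithms read whole columns, so they also work with the all-players queries of [GT], each of which costs $n$. Our lower bound allows arbitrary single-payoff queries.

Put $d_i(x)=u^i_1(x)-u^i_2(x)$, with $d_i(x)=0$ outside $\{0,\dots,n-1\}$. A profile $p\in[0,1]^n$ lists the probabilities of playing 1. Let $X$ count the players who play 1, let $X_{-i}$ omit player $i$, and put
$$\Delta_i(p)=\mathbb E\,d_i(X_{-i}).$$
The profile is an *$\varepsilon$-NE* if each player's regret $\max\{(1-p_i)\Delta_i,\,-p_i\Delta_i\}$ is at most $\varepsilon$. It is an *$\varepsilon$-WSNE* (well-supported equilibrium) if, for all $i$,
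$$p_i>0\Rightarrow\Delta_i\ge-\varepsilon,\qquad p_i<1\Rightarrow\Delta_i\le\varepsilon. \tag{1}$$
Every $\varepsilon$-WSNE is an $\varepsilon$-NE.

With $k$ strategies, $x$ is the vector of counts of the first $k-1$ strategies, and there are $\Theta(n^k)$ payoffs. In an $\varepsilon$-WSNE, every strategy used is within $\varepsilon$ of a best response.

Throughout, $n\ge2$ and $0<\varepsilon\le1/4$. A tilde hides powers of $\log n$, and $\operatorname{clip}_I$ is projection onto the interval $I$. For running times, payoffs are read to $O(\log(n/\varepsilon))$ bits; our error bounds leave room for this rounding.

### 1.2 Previous results

- **Query bounds.** Goldberg and Turchetta [GT] find an $O(n^{-1/4})$-NE, with probability $3/4$, in $O(n^{3/2}\log^2n)$ time and queries. They show that exact equilibria need $\Omega(n^2)$ queries and that an $\varepsilon$-WSNE needs $\Omega(\log n)$ all-players queries. They ask for sharper bounds, for a query-efficient WSNE algorithm, and for an extension to $k$ strategies.
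- **Polynomial time.** Cheng, Diakonikolas and Stewart [CDS] find an $n^{-1+\delta}$-NE in polynomial time for all fixed $\delta>0$ and $k$. They also find an $\tilde O(n^{-1/3})$-NE in time $\tilde O(n^{k+1})$. Both algorithms take the full payoff table as input.
- **Sharper smoothing.** Peretz, Schreiber and Schulte-Geers [PSS] determine the Lipschitz constant of the smoothed games used in [GT] and [CDS]. With their estimate, that method gives error $O(n^{-1/3})$.
- **Smaller errors.** Improving on Daskalakis and Papadimitriou [DP], Diakonikolas, Kane and Stewart [DKS] obtain time $\mathrm{poly}(n)(1/\varepsilon)^{O(\log(1/\varepsilon))}$ for two strategies, again from the full table. Liu [Liu], strengthening [CDO], proves that error $2^{-n^c}$ is PPAD-complete with two strategies, for every fixed rational $c>0$.

I know of no earlier $o(n^2)$ query bound for error $o(n^{-1/3})$, or for well-supported equilibria of general two-strategy anonymous games.

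### 1.3 New results

Define
$$W=W(n,\varepsilon)=\begin{cases}1/\varepsilon,&\varepsilon\ge n^{-1/2},\\[2pt] \min\Big\{n,\sqrt{n\ln\big(e/(n\varepsilon^2)\big)}\Big\},&\varepsilon<n^{-1/2}.\end{cases}$$
Theorems 1–3 concern two strategies.

**Theorem 1 (query complexity).**

(a) A deterministic algorithm finds an $\varepsilon$-WSNE with $O(nw_0\log(2n/w_0))$ queries, where
$$w_0=\min\big\{n,\ \min\{1/\varepsilon,\sqrt n\}\sqrt{\ln(1/\varepsilon)}\big\}.$$
This bound is $O(nW\log^{3/2}n)$.

(b) Every randomized algorithm that finds an $\varepsilon$-NE with probability at least $2/3$ makes $\Omega(nW)$ expected queries on some game.

In particular, $o(n^2)$ queries suffice if and only if $\log(1/\varepsilon)=o(n)$. Part (a) makes no claim about time. By [Liu], polynomial time at all accuracies would imply $\mathrm{PPAD}\subseteq\mathrm{FP}$. The next two theorems do bound the time.

**Theorem 2 (optimal time).** There is an absolute constant $C$ such that, for $\varepsilon\ge Cn^{-1/2}$, a deterministic algorithm finds an $\varepsilon$-NE in time $\tilde O(n/\varepsilon)$ with $O((n/\varepsilon)\log^{3/2}n)$ queries.

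**Theorem 3 (smaller errors).** With $O(n^{3/2}\sqrt{\log(1/\varepsilon)}\log n)$ queries, a deterministic algorithm finds:

(a) an $\varepsilon$-NE for $\varepsilon=n^{-1+\delta}$ in time $n^{O(1/\delta)}$, for any fixed $\delta\in(0,1)$;

(b) an $\varepsilon$-WSNE for any $\varepsilon$ in time $(n/\varepsilon)^{O(\log(n/\varepsilon))}$.

**Theorem 4 (more strategies).** For fixed $k\ge3$, a deterministic algorithm finds an $\varepsilon$-WSNE with $O(n^{k-1/2}\sqrt{\log(1/\varepsilon)})$ queries.

For two strategies, the comparison is as follows.

| Error | Previous bound | This paper (deterministic) |
|---|---|---|
| $O(n^{-1/4})$ | $\tilde O(n^{3/2})$ time and queries, randomized [GT] | $\tilde\Theta(n^{5/4})$ time and queries |
| $O(n^{-1/2})$ | polynomial time, full table [CDS] | $\tilde\Theta(n^{3/2})$ time and queries |
| $n^{-1+\delta}$, $\delta\le1/2$ | polynomial time, full table [CDS] | polynomial time, $\tilde\Theta(n^{3/2})$ queries |
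| $n^{-c}$, $c\ge1$ | $n^{O(\log n)}$ time, full table [DKS] | $n^{O(\log n)}$ time, $\tilde\Theta(n^{3/2})$ queries |

### 1.4 Sources of the ideas

Forced randomization, bisection on the mean, and the majority–minority game behind our lower bound come from [GT]. Locating a fixed point from a parity on a cut follows [HPV, CD], and vector labels follow Eaves [E]. Moment matching with dynamic programming follows [DP, CDS]. We also use Shapley–Folkman-type rounding in the manner of [BF], and the expansion idea of the fast Gauss transform [GS]. Lemma 8 adapts the folklore separator argument that builds shallow decision trees for unsatisfiable formulas.

## 2. An expansion of the payoffs

Let $\chi(q)=\big(q,\ q(1-q),\ q(1-q)(1-2q)\big)$. The mean, variance and third cumulant of $X$ are
$$(\mu(p),V(p),K(p))=\sum_i\chi(p_i).$$
Note that $|K|\le V$. Let $\varphi_v$ be the centered Gaussian density of variance $v$. The next lemma is a standard Edgeworth estimate, which we prove in the uniform form that we need.

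**Lemma 5.** Let $Y$ be a sum of independent Bernoulli variables with mean $m$, variance $v\ge1$ and third cumulant $\kappa$. Put $Q=\varphi_v-\frac\kappa6\varphi_v'''$. Then
$$\sum_{x\in\mathbb Z}|\Pr[Y=x]-Q(x-m)|=O(1/v).$$

*Proof.* The claim is trivial for bounded $v$, so let $v$ be large. Put $\sigma=\sqrt v$ and
$$M(s)=\mathbb Ee^{s(Y-m)},\qquad G(s)=\int e^{sy}Q(y)\,dy=e^{vs^2/2}(1+\kappa s^3/6).$$
Fix $y=x-m$. Choose $a=\pm1/\sigma$ with $ay\ge0$, and write $s=a+\mathrm it$. Fourier inversion gives
$$2\pi e^{|y|/\sigma}|\Pr[Y=x]-Q(y)|\le\int_{|t|\le\pi}|M(s)-G(s)|\,dt+\int_{|t|>\pi}|G(s)|\,dt. \tag{2}$$

For $|s|\le1/2$, the function $\log(1+q(e^s-1))-qs$ is analytic in $s$. It vanishes at $q=0$ and $q=1$ and has bounded derivative in $q$, so it is $O(q(1-q))$. Cauchy's estimates, summed over the Bernoulli variables, give
$$\log M(s)=vs^2/2+\kappa s^3/6+O(v|s|^4)\qquad(|s|\le1/4).$$
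For $|t|\le v^{-1/3}$ we have $v|s|^3=O(1)$, and hence
$$|M(s)-G(s)|=O\big(e^{-vt^2/2}(v|s|^4+v^2|s|^6)\big).$$
This integrates to $O(\sigma^{-3})$.

For the other values of $t$, use $|1-q+qe^{\mathrm it}|^2=1-2q(1-q)(1-\cos t)$. Exponential tilting by $a$ multiplies each Bernoulli variance by at least $e^{-|a|}$. Thus, for $|t|\le\pi$,
$$|M(s)|\le M(a)\exp\big(-e^{-|a|}v(1-\cos t)\big)=O(e^{-vt^2/10}).$$
Also $|G(s)|=O(e^{-vt^2/10})$ for all real $t$. So $|t|>v^{-1/3}$ contributes $O(e^{-v^{1/3}/10})$, and the right side of (2) is $O(\sigma^{-3})$. Finally, $\sum_xe^{-|x-m|/\sigma}=O(\sigma)$. ∎

Define $F_{i,j}(m,v)=\sum_xd_i(x)\varphi_v^{(j)}(x-m)$. For fixed $j$ and $v\ge1$,
$$F_{i,j}=O(v^{-j/2}),\qquad\partial_mF_{i,j}=-F_{i,j+1},\qquad\partial_vF_{i,j}=\tfrac12F_{i,j+2}. \tag{3}$$
Put
$$H_i(m,v,\tau;q)=F_{i,0}(m,v)+qF_{i,1}(m,v)-\frac{\tau v}6F_{i,3}(m,v).$$
The term in $q$ accounts for the fact that a player does not count herself.

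**Corollary 6.** Let $p$ have cumulants $(\mu,V,K)$ with $V\ge2$. If $V/2\le v\le2V$ and $|\tau|\le1$, then
$$|\Delta_i(p)-H_i(m,v,\tau;p_i)|=O\left(\frac{|m-\mu|}{V^{1/2}}+\frac{1+|v-V|}{V}+\frac{|\tau v-K|}{V^{3/2}}\right).$$

*Proof.* Apply Lemma 5 to $X_{-i}$, whose cumulants are $(\mu,V,K)-\chi(p_i)$. Taylor's theorem and (3) give
$$\Delta_i(p)=F_{i,0}(\mu,V)+p_iF_{i,1}(\mu,V)-\tfrac K6F_{i,3}(\mu,V)+O(1/V).$$
Regard the main term as a function of $(\mu,V,K)$. On the segment from this point to $(m,v,\tau v)$, its partial derivatives are $O(V^{-1/2})$, $O(V^{-1})$ and $O(V^{-3/2})$, by (3). ∎

## 3. Query upper bounds

### 3.1 Equilibria of small variance

**Lemma 7.** Every two-strategy anonymous game has an $\varepsilon$-WSNE with $V(p)=O(\varepsilon^{-2})$.

*Proof.* Let $V_0=C_0/\varepsilon^2$, with $C_0$ a large constant. Suppose $V(p)\in[V_0-1,V_0]$ and $|m-\mu(p)|\le1$. Corollary 6 with $\tau=0$, together with (3), gives
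$$|\Delta_i(p)-F_{i,0}(m,V_0)|=O(V_0^{-1/2})\le\varepsilon. \tag{4}$$
For integers $m\in[0,n]$, define $g(m)\in\{0,1\}^n$ by setting $g_i(m)=1$ exactly when $F_{i,0}(m,V_0)>0$. Extend $g$ to a continuous path on $[0,n]$: between consecutive integers, change the coordinates that differ one at a time. Every point of this path has variance at most $1/4$.

Put
$$b_i(p)=\operatorname{clip}_{[0,1]}\Big(\frac12+\frac{\Delta_i(p)}{2\varepsilon}\Big),\qquad\lambda(p)=\operatorname{clip}_{[0,1]}(V(p)-V_0+1).$$
By Brouwer's theorem, some $p$ satisfies
$$p=(1-\lambda(p))\,b(p)+\lambda(p)\,g(\mu(p)).$$
If $V(p)\ge V_0$, then $p$ lies on the path, which is impossible. So $V(p)<V_0$.

For the given value $\Delta_i(p)$, the probabilities allowed by (1) form a convex set, which contains $b_i(p)$. If $\lambda(p)>0$, then by (4) this set contains $g_i(\lfloor\mu\rfloor)$ and $g_i(\lceil\mu\rceil)$, and hence $g_i(\mu)$. In either case it contains $p_i$. ∎

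### 3.2 Bisection by gluing games

In this subsection $k\ge2$ is fixed, and $\mu(p)\in[0,n]^{k-1}$ is the expected count vector. Distances are in $\ell_\infty$.

**Lemma 8.** Let $\mathcal P$ be a set of profiles and let $1\le w\le n$. Suppose that:

1. every game has an $(\varepsilon/2)$-WSNE in $\mathcal P$;
2. $\Pr[\|X_{-i}-\mu(p)\|>w]\le\varepsilon/4$ for all $p\in\mathcal P$ and all $i$.

Then a deterministic algorithm finds an $\varepsilon$-WSNE by reading $O(w\log(2n/w))$ columns if $k=2$, and $O(wn^{k-2})$ columns if $k\ge3$.

*Proof.* Truncate the expected payoffs at $p$ by discarding outcomes farther than $w$ from $\mu(p)$. For $p\in\mathcal P$, this changes each payoff difference by at most $\varepsilon/4$. Call $p\in\mathcal P$ a *certificate* if it satisfies the $(3\varepsilon/4)$-WSNE inequalities for the truncated payoffs.

Every game has a certificate, and every certificate is an $\varepsilon$-WSNE. Whether $p$ is a certificate depends only on the columns within distance $w$ of $\mu(p)$.

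The algorithm maintains a closed box $B$, initially $[0,n]^{k-1}$, with this invariant:

> Every game consistent with the answers so far has a certificate whose mean lies in $B$.

Cut $B$ into equal closed halves $B^-$ and $B^+$ by a hyperplane $x_j=c$. Read all columns within distance $w$ of $B^-\cap B^+$. We claim that one of the halves now satisfies the invariant.

Otherwise there are consistent games $G^-$ and $G^+$ such that $G^\pm$ has no certificate with mean in $B^\pm$. Form a game $G$ by taking the columns with $x_j\le c$ from $G^-$ and the others from $G^+$. This game is consistent with the answers.

The game $G$ agrees with $G^-$ on every column within distance $w$ of $B^-$, because any such column with $x_j>c$ has been read. Likewise, $G$ agrees with $G^+$ within distance $w$ of $B^+$. So $G$ has no certificate with mean in $B$, contradicting the invariant.

The algorithm keeps a half that satisfies the invariant. Choosing it requires no queries. Cut the coordinates cyclically until all sides are at most $w$. Then read the $O(w^{k-1})$ columns within distance $w$ of $B$ and output a certificate.

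A round of $k-1$ cuts starting at side length $s>w$ reads $O(ws^{k-2})$ columns. Summing over $s=n,n/2,\dots$ gives the stated bounds. ∎

The sets $\mathcal P$ used below are semialgebraic, so each step is computable by quantifier elimination over the reals.

**Proof of Theorem 1(a).** Let $\mathcal P$ consist of the profiles with $V(p)\le C_1\min\{\varepsilon^{-2},n\}$. For a suitable constant $C_1$, Lemma 7 gives condition 1. Bernstein's inequality gives condition 2 with $w=\min\{n,C_2w_0\}$ for a constant $C_2\ge1$. Each column costs $2n$ queries.

For the last assertion, $w_0=O(W\sqrt{\log n})$ when $\varepsilon\ge1/n$, and $w_0\le W$ when $\varepsilon<1/n$. ∎

**Proof of Theorem 4.** Let $\mathcal P$ contain all profiles. Nash's theorem gives condition 1. Hoeffding's inequality gives condition 2 with $w=\min\{n,1+\sqrt{n\ln(8k/\varepsilon)}\}$. Each column costs $kn$ queries. ∎

## 4. The lower bound

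We first force every approximate equilibrium to have large variance. We then hide the preferences of many players in residue classes. Games are specified by $d_i$, with $u^i_1=(1+d_i)/2$ and $u^i_2=(1-d_i)/2$.

### 4.1 Forcing large variance

Assume for now that $n$ and $1/\varepsilon$ exceed a large absolute constant. Put
$$L=\frac{\min\{n,1/\varepsilon\}}{100},\qquad b=\Big\lfloor\frac n{100}\Big\rfloor,\qquad c=\frac n2,\qquad\psi=\operatorname{clip}_{[-L,L]}.$$
There are three kinds of players.

- For each of the 21 values $\theta\in\{c-5,c-4.5,\dots,c+5\}$, there are $b$ *followers* with $d_i(x)=\psi(x-\theta)/L$.
- There are $b$ *free* players, whose payoffs are arbitrary.
- The rest, at least $3n/4$ players, are *anchors* with $d_i(x)=-\psi(x-c)/L$.

**Lemma 9.** Every $\varepsilon$-NE of such a game has $V\ge\min\{L^2/100,\ b/20\}$.

*Proof.* Suppose $V\le L^2/100$. Put $g(t)=\mathbb E\psi(X-t)$ and $g_i(t)=\mathbb E\psi(X_{-i}-t)$. Since $\psi$ is nondecreasing and 1-Lipschitz,
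$$g(t)-p_i\le g_i(t)\le g(t),\qquad g_i(t)\le g(t+1)+1-p_i, \tag{5}$$
and
$$|g(t)-\psi(\mu-t)|\le\sqrt V\le L/10. \tag{6}$$

If $g(c)\ge2$, every anchor has $\Delta_i\le-1/L$, and so $p_i\le\varepsilon L\le1/100$. Then $\mu\le0.26n\le c-L$, and (6) gives $g(c)<0$, a contradiction. If $g(c)\le-2$, every anchor has $p_i\ge0.99$. Then $\mu\ge c+L$ and $g(c)>0$, again a contradiction.

Thus $|g(c)|<2$, and (6) gives $|\mu-c|\le2+L/10$. For $|t-c|\le6$ we therefore have $|\mu-t|\le L/2$, and Chebyshev's inequality gives $\Pr[|X-t|<L]\ge1/2$. So the piecewise linear function $g$ has slope at most $-1/2$ on $[c-6,c+6]$. It has a zero $t^*$ with $|t^*-c|\le4$.

Choose a follower threshold $\theta$ with $t^*-\theta\in[1/4,3/4]$. Then $g(\theta)\ge1/8$ and $g(\theta+1)\le-1/8$. For a follower with this threshold, (5) shows that
$$p_i<\tfrac1{16}\ \Rightarrow\ \Delta_i\ge\tfrac1{16L},\qquad p_i>\tfrac{15}{16}\ \Rightarrow\ \Delta_i\le-\tfrac1{16L}.$$
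Either case gives regret at least $15/(256L)>\varepsilon$. So all $b$ of these followers have $p_i\in[1/16,15/16]$, and $V\ge15b/256\ge b/20$. ∎

This also shows that Lemma 7 is tight up to a constant factor for $\varepsilon\ge n^{-1/2}$.

### 4.2 Every residue class matters

**Lemma 10.** Let $a\ge16$ and $1\le R\le a/4$ be integers. Let $Y$ be a sum of independent Bernoulli variables with variance at least $2a$. Then, for every $r$,
$$\Pr[Y\equiv r\bmod R]\ge\frac1{4R}e^{-4-4R^2/a}.$$

*Proof.* A Bernoulli variable of mean $q$ can be generated as a fair coin with probability $2\min\{q,1-q\}$, and as a constant otherwise. The number of fair coins then has mean at least $4a$ and variance at most its mean. By Chebyshev's inequality, it is at least $2a$ with probability at least $1/2$.

On this event, condition on everything except $2a$ of the fair coins. It suffices to show that $Z\sim\mathrm{Bin}(2a,1/2)$ gives every residue class probability at least $e^{-4-4R^2/a}/(2R)$.

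For $0\le j\le a/2$,
$$\Pr[Z=a+j]=4^{-a}\binom{2a}a\prod_{t=1}^j\Big(1-\frac j{a+t}\Big)\ge\frac{e^{-2j^2/a}}{2\sqrt a}.$$
The range $0\le j<R\lceil\sqrt a/R\rceil$ contains at least $\sqrt a/R$ members of each class. In this range $j\le\sqrt a+R\le a/2$, and so $2j^2/a\le4+4R^2/a$. Summing proves the claim. ∎

Let $A=\min\{n,\varepsilon^{-2}\}$. By Lemma 9, there is an absolute constant $c_1>0$ such that every $\varepsilon$-NE has $\operatorname{Var}X_{-i}\ge2a$, where $a=\lceil c_1A\rceil\ge16$.

Set $R=\lfloor c_2W\rfloor$ for a small absolute constant $c_2$, and assume for now that $R\ge1$. Since $W\le A$, we have $R\le a/4$.

Put $u=\max\{1,1/(\varepsilon\sqrt n)\}$. Then $W^2\le A\ln(eu^2)$ and $\varepsilon^2A=u^{-2}$. If $4c_2^2/c_1\le1/4$, it follows that
$$\varepsilon R\,e^{4R^2/a}\le c_2\frac{\sqrt{\ln(eu^2)}}u\,(eu^2)^{1/4}\le2c_2.$$
For small enough $c_2$, Lemma 10 now shows that every $\varepsilon$-NE satisfies
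$$\Pr[X_{-i}\equiv r\bmod R]>2\varepsilon\qquad\text{for all }i\text{ and }r. \tag{7}$$

In the cases excluded so far, namely bounded $n$, bounded $1/\varepsilon$, or $c_2W<1$, we have $W=O(1)$. In those cases let all players be free, and put $b=n$ and $R=1$. Then (7) is trivial. In every case, $bR=\Omega(nW)$.

### 4.3 Proof of Theorem 1(b)

For each free player, choose a sign $s_i$ and a residue $r_i$ modulo $R$, uniformly and independently. Set
$$d_i(x)=s_i\,\mathbf 1[x\equiv r_i\bmod R].$$
By (7), in every $\varepsilon$-NE we have $p_i>1/2$ if $s_i=1$, and $p_i<1/2$ if $s_i=-1$. So a correct output reveals all the signs.

Say that a query *hits* free player $i$ if it asks for one of her payoffs at some $x\equiv r_i$. If a player is never hit, flipping her sign does not change the run. Conditional on some free player never being hit, the algorithm therefore succeeds with probability at most $1/2$. Hence it hits all $b$ free players with probability at least $1/3$.

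Fix the signs and the algorithm's coins. A run that hits all free players is determined by the set of $b$ times at which first hits occur. Indeed, before a player's first hit all her answers are $1/2$, and that hit determines her residue. So this set of times also determines all the residues.

With $Q=\lfloor bR/20\rfloor$, the probability of hitting all free players within $Q$ queries is thus at most
$$\binom QbR^{-b}\le(e/20)^b<1/6.$$
The algorithm makes more than $Q$ queries with probability at least $1/6$. Its expected number of queries is at least $bR/120=\Omega(nW)$. ∎

## 5. Optimal time: proof of Theorem 2

Let $N$ be an integer with $N_0\le N\le\sqrt n$, where $N_0$ is a large constant. We find an $O(1/N)$-NE in time $\tilde O(nN)$. Taking $N=\Theta(1/\varepsilon)$ then proves the theorem.

The algorithm searches for values of the first three cumulants that are reproduced by the players' responses. Only the mean is bisected.

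### 5.1 The grid and the responses

Put $\zeta=2N/n\le2/N$. Use the grid of points $z=(m,v,\tau)$ with
$$m\in\tfrac1N\mathbb Z\cap[0,n],\qquad v\in\{v_0,\dots,v_J\},\qquad\tau\in\tfrac1N\mathbb Z\cap[-1,1].$$
Here $v_0=N$, $v_{j+1}=\min\{N^2,v_j+\lfloor v_j/N\rfloor\}$, and $J$ is the first index with $v_J=N^2$. Thus $J=O(N\log N)$. A *slice* is obtained by fixing $m$.

For each $(m,v)$, the deterministic procedure in Lemma 11 produces multiples $\alpha_i,\beta_i,\gamma_i$ of $1/N$ such that, for all $|\tau|\le1$ and $q\in[0,1]$,
$$\hat H_i(z;q):=\alpha_i+\beta_i\tau-\gamma_iq=H_i(z;q)+O(1/N).$$
By (3), $\gamma_i=O(v^{-1/2})$. Define a response $p_i(z)\in[\zeta,1-\zeta]$ as follows.

- If $v<N^2$ and $\gamma_i>0$, round $\alpha_i/\gamma_i$ and $\beta_i/\gamma_i$ to the nearest multiples $a_i,b_i$ of $1/N$. Put $p_i(z)=\operatorname{clip}_{[\zeta,1-\zeta]}(a_i+b_i\tau)$.
- Otherwise, put $p_i(z)=1-\zeta$ if $\hat H_i(z;1/2)>0$, and $p_i(z)=\zeta$ if not.

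In all cases,
$$\begin{aligned}p_i(z)>\zeta&\ \Rightarrow\ H_i(z;p_i(z))\ge-O(1/N),\\ p_i(z)<1-\zeta&\ \Rightarrow\ H_i(z;p_i(z))\le O(1/N).\end{aligned} \tag{8}$$
In the first case this holds because $\hat H_i$ decreases in $q$, and $a_i+b_i\tau$ is within $1/N$ of its root. In the second case, either $\hat H_i$ is nondecreasing in $q$, or $v=N^2$ and its slope is $O(1/N)$.

Label each grid point by
$$f(z)=\big(\mu(p(z))-m,\ \ V(p(z))-v,\ \ K(p(z))-\tau V(p(z))\big).$$

**Boundary signs.** Each coordinate $f_j$ is positive on the face where the $j$th grid coordinate is smallest, and negative on the opposite face. For $f_1$, use $0<\mu<n$. For $f_3$, use $|K|<V$. For $f_2$, we always have $V\ge n\zeta(1-\zeta)>N$, while on the face $v=N^2$ we have $V=n\zeta(1-\zeta)<N^2$.

**Lemma 11.** All labels in one slice can be computed in time $\tilde O(nN)$ by reading $O(N\sqrt{\log n})$ columns.

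*Proof.* Split the values of $v$ into $O(\log N)$ ranges $[s,2s]$. Within one range, truncate the sums $F_{i,0},F_{i,1},F_{i,3}$ to $|x-m|\le C'\sqrt{s\log n}$, for a large constant $C'$. On this window the exponent $(x-m)^2/(2v)$ is $O(\log n)$. Replace the exponential by its Taylor polynomial of degree $O(\log n)$. The total error from these two steps can be made $O(n^{-3})$.

Each sum is now a linear combination of $O(\log n)$ moments $\sum_xd_i(x)(x-m)^t$ over the window, with coefficients that depend only on $v$. Compute these moments once for each player and each range. This gives $\alpha_i,\beta_i,\gamma_i$ for all $v$ in time $\tilde O(N)$ per player. Polylogarithmically many bits of precision suffice.

Now fix $(m,v)$. Each $p_i(z)$ is affine in $\tau$ on each of at most three intervals. So $\chi(p_i(z))$ is piecewise polynomial, of degree at most three, with at most three pieces. Record the coefficient changes at the breakpoints, and take prefix sums along the $\tau$-grid. This evaluates $\sum_i\chi(p_i(z))$ for all $\tau$ in time $\tilde O(n+N)$.

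All responses are multiples of $1/(nN^2)$, so this step is exact with $O(\log n)$-bit numbers. There are $\tilde O(N)$ values of $v$. ∎

### 5.2 Finding a zero

Triangulate the grid in the standard way, with six tetrahedra per cell, and extend $f$ affinely to each tetrahedron. Let $\omega>0$ be sufficiently small. The algorithm treats $\omega$ symbolically, deciding each sign from the lowest nonzero coefficient of a polynomial in $\omega$.

Consider the set
$$Z=\{z:(f_2(z),f_3(z))=(\omega^2,\omega^3)\}.$$
A line contains only finitely many points of the curve $(\omega^2,\omega^3)$, so for small $\omega$ the set $Z$ avoids all edges of the triangulation. It therefore consists of disjoint polygonal arcs and cycles that cross triangles transversally. By the boundary signs, arcs can end only on $m=0$ or $m=n$.

Let $\Pi(m)$ be the parity of the number of points of $Z$ in slice $m$ at which $f_1>\omega$. Clearly $\Pi(n)=0$.

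On the boundary of the slice $m=0$, the boundary signs give a linear homotopy without zeros from $(f_2-\omega^2,f_3-\omega^3)$ to the vector field pointing to the slice's center. So this map has an odd number of zeros in the slice. All of them have $f_1>\omega$, and hence $\Pi(0)=1$.

Given the labels, $\Pi(m)$ is computed by inspecting the $\tilde O(N^2)$ triangles of the slice. Binary search, using $O(\log n)$ slices, finds two adjacent slices with different parities.

In the slab between them, some arc of $Z$ has exactly one endpoint with $f_1>\omega$. So $f$ takes the value $(\omega,\omega^2,\omega^3)$ in that slab. Letting $\omega\to0$ shows that $f$ has a zero there.

Solve a constant-size linear program for each of the slab's $\tilde O(N^2)$ tetrahedra. This yields the vertices $z^0,\dots,z^3$ of one tetrahedron and convex weights $\lambda_a$ with
$$\sum_a\lambda_af(z^a)=0.$$
Let $(\bar\mu,\bar V,\bar K)=\sum_a\lambda_a\sum_i\chi(p_i(z^a))$. Writing $z^a=(m^a,v^a,\tau^a)$, we obtain
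$$\bar\mu=\sum_a\lambda_am^a,\qquad\bar V=\sum_a\lambda_av^a,\qquad\bar K=\sum_a\lambda_a\tau^aV(p(z^a)).$$
By the grid spacing, each of the four vertices $(m,v,\tau)$ satisfies
$$|\bar\mu-m|\le1/N,\qquad|\bar V-v|=O(v/N),\qquad|\bar K-\tau v|=O(v/N). \tag{9}$$

### 5.3 Rounding to a profile

We assign each player to one of the four vertices. First give her convex weights $\lambda_{i,a}$ that are multiples of $n^{-2}$ and lie within $3n^{-2}$ of $\lambda_a$. The vector
$$\sum_{i,a}\lambda_{i,a}\,\chi(p_i(z^a)) \tag{10}$$
is then within $O(1/n)$ of $(\bar\mu,\bar V,\bar K)$.

While at least four players have fractional weights, choose four of them and two positive weights of each. Consider transferring weight within each of these four pairs. Preserving (10) imposes three homogeneous linear equations on four transfers, so there is a nonzero solution. Scale it until a weight first becomes zero, and round each transfer toward zero to a multiple of $n^{-2}$. The transfer that empties a weight is unaffected by this rounding.

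Each step removes a positive weight and changes (10) by $O(n^{-2})$. There are at most $3n$ steps. At the end, assign the at most three fractional players arbitrarily.

In time $\tilde O(n)$ we have obtained indices $a(i)$ such that the profile $p'_i=p_i(z^{a(i)})$ has all three cumulants within 4 of $(\bar\mu,\bar V,\bar K)$. The algorithm outputs
$$p_i=p'_i+\frac{\bar\mu-\mu(p')}n.$$
This lies in $[0,1]$, because $\zeta\ge4/n$.

We have $\mu(p)=\bar\mu$, while $V(p)-\bar V$ and $K(p)-\bar K$ are $O(1)$. Since $v\ge N$, the estimates (9) also hold for the cumulants of $p$. Corollary 6, with $|p_i-p_i'|\le4/n$, gives
$$\Delta_i(p)=H_i(z^{a(i)};p'_i)+O(1/N).$$
By (8), there is a constant $C''$ such that $\Delta_i(p)>C''/N$ forces $p'_i=1-\zeta$, and $\Delta_i(p)<-C''/N$ forces $p'_i=\zeta$. Every regret is therefore at most
$$\max\{C''/N,\ \zeta+4/n\}=O(1/N).$$
The algorithm evaluates $O(\log n)$ slices, so Lemma 11 gives the time and query bounds. ∎

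## 6. Smaller errors: proof of Theorem 3

The moment searches of [DP, CDS] try every possible mean. To bisect instead, we attach a parity to each candidate moment vector. The parities will sum to 1 in every game, and a nonzero parity will yield an equilibrium.

### 6.1 Moment matching

Use the following parameters in the two cases of the theorem.

- **(a)** $D=\lceil16/\delta\rceil$, $\eta=n^{-3}$, and $\zeta\in[\varepsilon/2,\varepsilon]$. We may assume that $n$ is large in terms of $\delta$, since case (b) handles bounded $n$.
- **(b)** $D=\lceil C_3\log(n/\varepsilon)\rceil$ for a large constant $C_3$, $\eta=2^{-D}$, and $\zeta=0$.

The next lemma is a variant of the moment-matching lemmas in [DP, CDS].

**Lemma 12.** Let $Y,Y'$ be sums of $n-1$ independent Bernoulli variables with parameters $p_j,p'_j\in[\zeta,1-\zeta]$. Suppose that $|\sum_jp_j^r-\sum_j(p_j')^r|\le\eta$ for $1\le r\le D$. Then the laws of $Y$ and $Y'$ have $\ell_1$ distance at most $\varepsilon/4$.

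*Proof.* Let $M_Y(s)=\prod_j(1+p_j(e^s-1))$, and define $M_{Y'}$ likewise. If $|e^s-1|\le\rho\le1/2$, the power series of the logarithm gives
$$|\log M_Y(s)-\log M_{Y'}(s)|\le\theta:=\eta+n\rho^D. \tag{11}$$
Let $v$ be the smaller of the two variances. At $s=\mathrm it$ with $|t|\le\pi$, both functions have modulus at most $e^{-vt^2/5}$. By Fourier inversion, treating $|t|\le\rho$ and $|t|>\rho$ separately, the $\ell_1$ distance is at most
$$n\max_{|t|\le\pi}|M_Y(\mathrm it)-M_{Y'}(\mathrm it)|\le n\big(\theta+2e^{-v\rho^2/5}\big). \tag{12}$$
In case (a), $v=\Omega(n^\delta)$, and $\rho=n^{-\delta/4}$ proves the claim.

In case (b), take $\rho=1/2$. If $v\ge20\ln(16n/\varepsilon)$, then (12) suffices. Otherwise both variances are $O(\log(n/\varepsilon))$, since they differ by at most $2\eta$.

A centered Bernoulli variable $Z$ satisfies $|\mathbb Ee^{sZ}|\le1+O(\mathbb EZ^2)$ for $|s|\le64$. The means of $Y$ and $Y'$ differ by at most 1. So on this disc, both terms of the entire function
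$$h(s)=e^{-s\mathbb EY}M_Y(s)-e^{-s\mathbb EY}M_{Y'}(s)$$
are bounded by some $B=(n/\varepsilon)^{O(1)}$, with exponent independent of $C_3$.

On $|s|\le1/4$, (11) gives $|h|\le2B\theta$. Hadamard's three-circles theorem, with radii $1/4$, $4$ and $64$, gives $|h|\le2B\sqrt\theta$ on $|s|\le4$. The left side of (12) is thus at most $2nB\sqrt\theta$, which is at most $\varepsilon/4$ for large $C_3$. ∎

### 6.2 A discrete problem

Distances are again in $\ell_\infty$. Put $S=\lceil(2nD+6)/\eta\rceil$, and choose $\zeta$ to be a multiple of $1/S$.

For $q=\zeta,\zeta+1/S,\dots,1-\zeta$, take the points $(\lfloor Sq\rfloor,\lfloor Sq^2\rfloor,\dots,\lfloor Sq^D\rfloor)$. Join them in order by a monotone lattice path $g_0,\dots,g_T$ with unit steps. Let $q_t$ be the last value of $q$ whose point occurs at or before $g_t$. Then $q_0=\zeta$, $q_T=1-\zeta$, $T\le DS$, and
$$\|g_t-S(q_t,q_t^2,\dots,q_t^D)\|\le D.$$
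An *assignment* gives each player an index $t_i$, and thereby a probability $q_{t_i}$. Its *signature* is $\sum_ig_{t_i}$. Dynamic programming lists all attainable signatures, with one assignment for each, in time $(nS)^{O(D)}$. This also works when each player is restricted to a given set of indices.

Let $w=1+\sqrt{n\ln(8/\varepsilon)}$. For $y\in\mathbb Z^D$, define $h_i(y)$ as follows. If no assignment to $n-1$ players has signature within distance 3 of $y$, put $h_i(y)=0$. Otherwise fix one such assignment, independently of the game, let $Y_y$ be its Bernoulli sum, and put
$$h_i(y)=\mathbb E\big[d_i(Y_y)\,\mathbf 1[\,|Y_y-y_1/S|\le w\,]\big].$$
We have $|\mathbb EY_y-y_1/S|\le1$, so by Hoeffding's inequality the truncation costs at most $\varepsilon/4$. Two assignments with signatures within distance 6 have power sums within $(2nD+6)/S\le\eta$. By Lemma 12, any assignment, with profile $p$, satisfies
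$$\Big\|\sum_{j\ne i}g_{t_j}-y\Big\|\le3\quad\Rightarrow\quad|\Delta_i(p)-h_i(y)|\le\varepsilon/2. \tag{13}$$

Call an index $t$ *admissible* for player $i$ at $z\in\mathbb Z^D$ if both of the following hold:

- $t=0$, or $h_i(y)>0$ for some $y$ within distance 2 of $z-g_t$;
- $t=T$, or $h_i(y)\le0$ for some $y$ within distance 2 of $z-g_t$.

Call $z$ *good* if some assignment of indices admissible at $z$ has signature within distance 1 of $z$. By (13), the profile of such an assignment satisfies
$$p_i>\zeta\Rightarrow\Delta_i\ge-\varepsilon/2,\qquad p_i<1-\zeta\Rightarrow\Delta_i\le\varepsilon/2.$$
It is an $\varepsilon$-NE in case (a) and an $\varepsilon$-WSNE in case (b). It remains to find a good point with few queries.

### 6.3 A computable parity

All chains have coefficients in $\mathbb F_2$. Identify the cubical chains of the lattice $\mathbb Z^D$ with the ring
$$\mathcal A=\mathbb F_2[x_1^{\pm1},\dots,x_D^{\pm1},\xi_1,\dots,\xi_D]/(\xi_1^2,\dots,\xi_D^2).$$
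The monomial $x^y\prod_{j\in J}\xi_j$ represents the cell with lower corner $y$ and unit sides in the directions $J$. The boundary operator is the derivation with $\partial x_j=0$ and $\partial\xi_j=1+x_j$. A nonzero product of cells is their Minkowski sum.

Give the box $\mathcal B=[-3,nS+3]^D$ its standard triangulation. Its simplices $[z^0,\dots,z^r]$ are the coordinatewise increasing sequences of distinct vertices of a unit lattice cube. Write $Q_\sigma$ for the smallest lattice cell containing a simplex $\sigma$.

By a *chain map* we mean a linear map from the simplicial chains of $\mathcal B$ to $\mathcal A$ that preserves dimension, commutes with $\partial$, and sends each vertex to a sum of an odd number of points. We use two constructions.

First, take a lattice point $g$ and a 1-chain $c(z)$ for each vertex $z$. Set
$$[z]\mapsto g+\partial c(z),\qquad[z,z']\mapsto c(z)+c(z'), \tag{14}$$
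and send higher-dimensional simplices to zero. Here the sums are sums of chains. This is a chain map: the condition on edges is immediate, and on the boundary of a triangle each $c(z)$ occurs twice.

Second, two chain maps have the product
$$(\Phi*\Phi')[z^0,\dots,z^r]=\sum_{s=0}^r\Phi[z^0,\dots,z^s]\cdot\Phi'[z^s,\dots,z^r]. \tag{15}$$
This is the usual Alexander–Whitney product [M]. It is associative, and it is a chain map because $\partial$ is a derivation.

For player $i$, define $\Phi_i$ by (14), with $g=g_0$ and
$$c(z)=\sum_{\substack{0\le t<T\\ h_i(z-g_t)>0}}[g_t,g_{t+1}].$$
For $1\le j\le D$, define $\Psi_j$ by (14), with $g$ the origin and $c(z)$ the segment from the origin to $-z_je_j$. Put
$$\Psi=\Psi_1*\dots*\Psi_D,\qquad\Phi=\Psi*\Phi_1*\dots*\Phi_n.$$
The chain $\Psi(\sigma)$ is supported in $-Q_\sigma$, and each $\Phi_i(\sigma)$ is supported in $[0,S]^D$.

For a $D$-simplex $\sigma$, let $I(\sigma)\in\mathbb F_2$ be the coefficient of the cube $U=[0,1]^D$ in $\Phi(\sigma)$. Applying (15) one factor at a time computes all values $I(\sigma)$ in time $(nS)^{O(D)}$.

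**Lemma 13.** If $I(\sigma)=1$, then the least vertex $z$ of $\sigma$ is good.

*Proof.* Let $\sigma'$ be a face of $\sigma$. We first show that each cell of $\Phi_i(\sigma')$ has lower corner $g_t$ for some $t$ admissible for $i$ at $z$.

If $\sigma'=[z']$, put $s_t=\mathbf 1[h_i(z'-g_t)>0]$ for $0\le t<T$, and put $s_{-1}=1$ and $s_T=0$. The point $g_t$ occurs exactly when $s_{t-1}\ne s_t$. This implies admissibility, since $\|z'-z\|\le1$ and the path has unit steps.

If $\sigma'=[z',z'']$, the edge $[g_t,g_{t+1}]$ occurs exactly when one of $h_i(z'-g_t)$ and $h_i(z''-g_t)$ is positive and the other is not. Again $t$ is admissible.

Now suppose $I(\sigma)=1$. Then $U$ is a product of one cell in $-Q_\sigma$ and one such cell for each player. Their lower corners sum to zero. Hence $\sum_ig_{t_i}\in z+\{0,1\}^D$, with every $t_i$ admissible. ∎

**Lemma 14.** In every game, $\sum_\sigma I(\sigma)=1$.

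*Proof.* Let $\Sigma$ be the sum of all $D$-simplices. Since each $\Psi_j$ vanishes in dimensions above one,
$$\Psi[z^0,\dots,z^D]=\prod_j\Psi_j[z^{j-1},z^j].$$
This is nonzero exactly when $z^j-z^{j-1}=e_j$ for every $j$, and it then equals the cube $-(z^0+U)$. So $U$ has coefficient 1 in $\Psi(\Sigma)$.

For a simplex $\sigma$ in the boundary of $\mathcal B$, both $\Phi(\sigma)$ and $\Psi(\sigma)$ are supported in the box
$$\Gamma_\sigma=-Q_\sigma+[0,nS]^D.$$
This box misses $U$, because one of its coordinates is everywhere at least $3$ or everywhere at most $-3$. Also $\Gamma_{\sigma'}\subseteq\Gamma_\sigma$ for every face $\sigma'$ of $\sigma$.

We now use the acyclic carrier argument [M]. By induction on dimension, choose for each boundary simplex a chain $P(\sigma)$, supported in $\Gamma_\sigma$, with
$$\partial P(\sigma)=\Phi(\sigma)+\Psi(\sigma)+P(\partial\sigma).$$
This is possible because the right side is a cycle in the box $\Gamma_\sigma$, with an even number of points in dimension zero, and so is a boundary there.

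It follows that $\Phi(\Sigma)+\Psi(\Sigma)+P(\partial\Sigma)$ is a finite $D$-cycle in $\mathbb R^D$, and hence is zero. The last term does not contain $U$. So $U$ has coefficient 1 in $\Phi(\Sigma)$. ∎

### 6.4 The algorithm

For $-3\le c\le nS+2$, let $I_c$ be the sum of $I(\sigma)$ over the $D$-simplices whose least vertex has first coordinate $c$. This sum uses only values $h_i(y)$ with $|y_1-c|\le S+2$. So it depends only on the columns in the window
$$\Omega_c=\{x:|x-c/S|\le w+2\}.$$
The same holds for admissibility at any $z$ with $z_1=c$.

By Lemma 14, in every game,
$$\Pi_c:=\sum_{c'\le c}I_{c'}=1+\sum_{c'>c}I_{c'}.$$
The first sum does not depend on columns to the right of $\Omega_c$. The second does not depend on columns to its left. Therefore **$\Pi_c$ depends only on the columns in $\Omega_c$.** To compute it, read these columns, set all other payoffs to zero, and evaluate the sum in the resulting game.

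We have $\Pi_{-4}=0$ and $\Pi_{nS+2}=1$. Binary search finds $c$ with $\Pi_{c-1}\ne\Pi_c$, that is, with $I_c=1$. By Lemma 13, some $z$ with $z_1=c$ is good. Read $\Omega_c$, and find such a point and its assignment by dynamic programming.

After $O(\log n)$ steps the search interval has length at most $S$, so all later windows together contain $O(w)$ columns. The number of queries is thus
$$O(nw\log n)=O\big(n^{3/2}\sqrt{\log(1/\varepsilon)}\log n\big).$$
The time is $(nS)^{O(D)}$. This is $n^{O(1/\delta)}$ in case (a), and $(n/\varepsilon)^{O(\log(n/\varepsilon))}$ in case (b). ∎

## 7. Limits of these results

The bounds in Theorem 1 differ by a factor $O(\log^{3/2}n)$. The running time is shown to be optimal, up to logarithmic factors, only for $\varepsilon\ge Cn^{-1/2}$. We do not obtain a fully polynomial approximation scheme. For $k\ge3$, Theorem 4 bounds queries only, and we prove no matching lower bound.
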